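\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Hard edge limit for rectangular $\beta$-additions\\ of an arbitrary matrix and a Gaussian one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove hard edge universality for the sum of an arbitrary $N\times(N+\nu)$ matrix and a Gaussian matrix, in the sense of rectangular $\beta$-addition, for every $\beta>0$ and $\nu>-1$. After an explicit rescaling, the smallest squared singular values converge to the $\mathrm{Bessel}(\beta,\nu)$ process of Ram\'irez and Rider. No regularity of the deterministic summand is required. The only assumption is that one explicit scalar, an effective number of singular values mixed by the noise, tends to infinity. In particular, Edelman's law for the least singular value holds for all such Gaussian perturbations of real or complex matrices. We obtain the same limit for $\beta$-Wishart ensembles with general covariance. The proof uses a Dunkl Laplacian acting on a generating function of the spectrum, a maximum principle, and the positivity of the coefficients of the multivariate Bessel function.
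\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $A$ be a deterministic matrix which is square or nearly square, and let $X$ be a Gaussian matrix of the same size. This article is about the smallest singular values of
\[
A+\sigma X .
\]
For $A=0$, the limit law of the least singular value was found by Edelman \cite{Ed}, and the limiting point process in the complex case by Forrester \cite{Fo}. This is the \emph{hard edge} limit. Tao and Vu \cite{TV} proved that it is the same for non-Gaussian independent entries. For arbitrary $A$, tail bounds on the least singular value are a basic tool of smoothed analysis \cite{SST}.

For general $\beta>0$, Ram\'irez and Rider \cite{RR} constructed the hard edge limit of the Laguerre $\beta$-ensemble, which we call $\mathrm{Bessel}(\beta,\nu)$. Rider and Waters \cite{RW} proved its universality for a class of polynomial potentials when $\beta\ge1$. Both works rely on bidiagonal matrix models.

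When $A\neq0$ the singular values still make sense for every $\beta>0$. They form the rectangular $\beta$-addition \cite{Xu} of $A$ and a Gaussian matrix. Equivalently, they are the particles of the singular value version of Dyson Brownian motion started from $A$. The known hard edge results for this model concern real and complex matrices. For $\beta=2$ and $A$ with equal singular values, the limit was found in \cite{KMW1}, \cite{KMW2}. Che and Lopatto \cite{CL1}, \cite{CL2} proved universality of the least singular value of square matrices by homogenization. They assume that the spectrum of $A$ is regular on a range of scales near the origin, and that the noise exceeds the microscopic level by a power of $N$. Sharp tail estimates for shifted and deformed Ginibre matrices are given in \cite{CES}, \cite{SS}. At the soft edge, universality of Dyson Brownian motion is known for general $\beta$, see \cite{AH}, \cite{HXX}. To the best of our knowledge, the corresponding problem at the hard edge has remained open.

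We solve it for all $\beta>0$. The result needs no regularity of $A$ and loses no power of $N$, and in this generality it appears to be new for real and complex matrices as well.

\subsection{Rectangular additions for general $\beta$}
Throughout the text we fix $\beta>0$ and $\nu>-1$, and put
\[
\theta=\frac\beta2,\qquad b=\theta(\nu+1)>0 .
\]
On the chamber $0<x_1<\dots<x_N$ we use the reference measure
\[
\omega(dx)=\prod_{i<j}(x_j-x_i)^{2\theta}\prod_{i=1}^N x_i^{b-1}\,dx_i ,
\]
and we write $|x|=x_1+\dots+x_N$. Let $C_\lambda$ be the Jack polynomials with parameter $1/\theta$, normalized by $\sum_{|\lambda|=d}C_\lambda(x)=|x|^d$. In squared variables, the Type-B Bessel function is
\begin{equation}\label{eq_F}
F(a,x)=\sum_{\lambda:\ \ell(\lambda)\le N}\frac{1}{\prod_{i=1}^N\big(b+\theta(N-i)\big)_{\lambda_i}}\cdot\frac{C_\lambda(a)\,C_\lambda(x)}{|\lambda|!\;C_\lambda(1^N)} ,
\end{equation}
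where $(y)_m=y(y+1)\cdots(y+m-1)$.

\begin{definition}\label{def:addition}
Let $a\in[0,\infty)^N$, $\sigma>0$ and $t=\sigma^2/\theta$. The \emph{rectangular $\beta$-addition} of $a$ and a Gaussian matrix with entry variance $\sigma^2$ is the probability measure $p_t(x)\,\omega(dx)$, where
\begin{equation}\label{eq_density}
p_t(x)=\frac{t^{-N(b+\theta(N-1))}}{\int e^{-|y|}\,\omega(dy)}\;e^{-(|a|+|x|)/t}\;F\Big(\frac at,\frac xt\Big).
\end{equation}
\end{definition}

For $\beta=1,2,4$ and integer $\nu$, this is the noncentral Wishart law of the squared singular values of $A+\sigma X$. Here $A$ is an $N\times(N+\nu)$ real, complex or quaternion matrix with squared singular values $a_i$, and $X$ has independent standard Gaussian entries with $\E|X_{ij}|^2=1$.

The limit object is defined by the case $a=0$, $\sigma=1$.

\begin{thm}[{\cite[Theorem 1]{RR}}]\label{thm:RR}
Let $x$ have law proportional to $e^{-\theta|x|}\omega(dx)$. There are random variables $\Lambda_1<\Lambda_2<\cdots$ with values in $(0,\infty)$ such that $(Nx_i)_{i\ge1}$ converges to $(\Lambda_i)_{i\ge1}$ in finite-dimensional distributions as $N\to\infty$.
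\end{thm}

We call $(\Lambda_i)_{i\ge1}$ the $\mathrm{Bessel}(\beta,\nu)$ process.

\subsection{Main result}
Suppose that $\sigma^2\sum_i a_i^{-1}>1$, where $0^{-1}=\infty$. Define $\eta>0$ and $n\in(0,N]$ by
\begin{equation}\label{eq_eta}
\sigma^2\sum_{i=1}^N\frac1{a_i+\eta^2}=1,\qquad\quad n=\sum_{i=1}^N\Big(\frac{\eta^2}{a_i+\eta^2}\Big)^2 .
\end{equation}

\begin{thm}[Hard edge universality of rectangular $\beta$-additions]\label{thm:main}
Fix $\beta>0$ and $\nu>-1$. Take any sequence of parameters $(N,a,\sigma)$ along which $n\to\infty$, and let $x_1<\dots<x_N$ be distributed as in Definition \ref{def:addition}. Then
\[
\Big(\frac{\eta^2}{\sigma^4}\,x_i\Big)_{i\ge1}\longrightarrow \mathrm{Bessel}(\beta,\nu)
\]
in finite-dimensional distributions.
\end{thm}

Since the sequence is arbitrary, the convergence is uniform over all parameters with $n\ge n_0$, as $n_0\to\infty$. Combined with Edelman's formulas \cite{Ed} for the law of $\Lambda_1$, the theorem gives the following.

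\begin{cor}
Let $A$ be an arbitrary $N\times N$ matrix with squared singular values $a_i$, and let $s_{\min}$ denote the least singular value. As $n\to\infty$, uniformly in $N$, $A$, $\sigma$ and $u\ge0$,
\[
\PP\Big[s_{\min}(A+\sigma X)>\frac{\sigma^2}{\eta}\,u\Big]=o(1)+\begin{cases}e^{-u-u^2/2}&\text{for real $A$ and $X$},\\ e^{-u^2}&\text{for complex $A$ and $X$}.\end{cases}
\]
\end{cor}

\begin{example}
Suppose that $m$ of the $a_i$ are at most $\sigma^2m/2$. Then $\eta$ exists, $\eta^2\ge\sigma^2m/2$, and $n\ge m/4$. In particular, let $\sqrt{a_i}\le Ci/N$ for all $i$, and let $\sigma^2=\tau/N$ with $\tau\le1$, which is the usual normalization of Dyson Brownian motion at time $\tau$. Then Theorem \ref{thm:main} applies as soon as $N\tau\to\infty$.
\end{example}

\begin{example}\label{ex:ginibre}
For the shifted Ginibre matrix $A=\zeta I$, $\sigma^2=1/N$, $|\zeta|<1$, we have $\eta^2=1-|\zeta|^2$ and $n=N(1-|\zeta|^2)^2$. Our condition is $1-|\zeta|\gg N^{-1/2}$. It cannot be relaxed, since for $\beta=2$ a different limit appears when $1-|\zeta|$ is of order $N^{-1/2}$, see \cite{KMW2}.
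\end{example}

\begin{remark}
By conditioning, Theorem \ref{thm:main} also holds for random $a$, provided that $n\to\infty$ in probability. The factor $\eta^2$ is then random. So the theorem applies to rectangular additions of any number of summands, one of which is Gaussian.
\end{remark}

Our method also treats a general covariance. Let $B(\pi,x)=\sum_\lambda \frac{C_\lambda(\pi)C_\lambda(x)}{|\lambda|!\,C_\lambda(1,\dots,1)}$ be the Type-A Bessel function.

\begin{thm}\label{thm:wishart}
Fix $\beta>0$, $\nu>-1$ and an integer $m\ge0$. For $\pi\in(0,\infty)^{N+m}$, let $x$ have law proportional to $B\big(\pi,(-\theta x,0^m)\big)\,\omega(dx)$. If $\max_j\pi_j/|\pi|\to0$, then $(|\pi|\,x_i)_{i\ge1}$ converges to $\mathrm{Bessel}(\beta,\nu)$ in finite-dimensional distributions.
\end{thm}

Put $\Sigma=\operatorname{diag}(\pi_j^{-1})$. The case $m=0$ is the $\beta$-Wishart ensemble with covariance $\Sigma$ of \cite{DEKV}. The case $m=\nu$ is the $\beta$-version of $X\Sigma X^*$, a sum of rank one Laguerre matrices with arbitrary positive weights. For $\beta=2$ and covariances with a limiting spectrum bounded away from $0$ and $\infty$, the hard edge limit was obtained in \cite{HHN}.

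\subsection{Proof ingredients}
We study the generating functions
\[
u_r(s_1,\dots,s_r)=\E\prod_{j=1}^r\prod_{i=1}^N\Big(\frac{x_i}{x_i+s_j}\Big)^{\theta}.
\]
Integration by parts expresses a Dunkl Laplacian of $u_r$, in the variables $s_j$, through the forces $\xi_i=-\partial_i\log p_t$. Differential equations for such averages go back to Kaneko \cite{Ka}. Bourgade and Huang \cite{BH} recently used equations of Calogero--Moser--Sutherland type to show that loop equations characterize the bulk and soft edge limits for rational $\beta$. Our limiting equation is elliptic with a killing term, so a maximum principle determines its solution for every $\beta>0$. This is done in Section \ref{sec:char}.

It then remains to show that the forces on the smallest particles are negligible. We do not need asymptotics of the Bessel function for this. Its coefficients are nonnegative, which gives the one-sided bound $\xi_i\le1/t$ of Section \ref{sec:pre}. We use this bound twice in Section \ref{sec:proof}. First, it converts the $L^1$ norm of the forces into a time derivative, so the forces are small at most times. Second, it makes the rescaled spectrum monotone in time, which lets us pass from most times to the prescribed one. Time averaging is a classical route to local equilibrium \cite{GPV}, \cite{ESY}, and for complex matrices the monotonicity is a case of \'Sniady's comparison theorem \cite{Sn}.

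The scaling constant comes from a law of large numbers at one mesoscopic scale. We prove it in Section \ref{sec:meso} by the method of characteristics, see \cite{HL}, with a Lyapunov function that requires nothing of the initial data.

\medskip
\noindent\textbf{Notations.} The constants $C$, and those implied by $O(\cdot)$, depend only on $\theta$ and $b$ unless stated otherwise. We write $\partial_i=\partial/\partial x_i$, and identify functions on the chamber with symmetric functions on the orthant. For $z>0$ and $l\ge1$ we put
\[
v_z(y)=\frac{y}{y+z},\qquad Q_l(z)=Q_l(x;z)=\sum_{i=1}^N\Big(\frac z{x_i+z}\Big)^l .
\]
Note that $Q_1\ge Q_2\ge\dots\ge0$.

\section{Bessel functions and the Dunkl Laplacian}\label{sec:pre}

\subsection{Integration by parts}
Let
\[
L=\sum_{i=1}^N\Big(x_i\partial_i^2+b\,\partial_i+2\theta\sum_{j\ne i}\frac{x_i}{x_i-x_j}\,\partial_i\Big).
\]
On symmetric functions, and in the variables $\sqrt{x_i}$, the operator $4L$ is the Type-B Dunkl Laplacian with multiplicities $b-\frac12$ and $\theta$. For a smooth function $v$ on $[0,\infty)$ with $v(0)=0$, the divergence of the vector field $\sum_iv(x_i)\partial_i$ with respect to $\omega$ is
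\[
\dv v=\sum_iv'(x_i)+(b-1)\sum_i\frac{v(x_i)}{x_i}+\theta\sum_{i\ne j}\frac{v(x_i)-v(x_j)}{x_i-x_j}.
\]
Since $\frac{v_z(y)-v_z(y')}{y-y'}=\frac{z}{(y+z)(y'+z)}$, we have
\begin{equation}\label{eq_div}
\dv v_z=L\sum_i\log(x_i+z)=\frac1z\Big(\theta Q_1(z)^2+(b-1)Q_1(z)+(1-\theta)Q_2(z)\Big).
\end{equation}

\begin{lem}\label{lem:ibp}
Let $p$ be a probability density with respect to $\omega$ which is smooth, positive and symmetric on $[0,\infty)^N$, and which decays exponentially together with its first two derivatives. Put $\xi_i=-\partial_i\log p$. Let $\psi$ be smooth and symmetric on $(0,\infty)^N$, with $\psi$ and all $x_i\partial_i\psi$ bounded. Let $v$ be a linear combination of the functions $v_z$. Then
\begin{align}
\E\Big[\psi\sum_iv(x_i)\xi_i\Big]&=\E\Big[\sum_iv(x_i)\partial_i\psi+\psi\dv v\Big],\label{eq_loop}\\
\int\psi\,Lp\;d\omega&=\E\Big[\sum_i x_i\,\partial_i\psi\;\xi_i\Big].\label{eq_dirichlet}
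\end{align}
If moreover $\psi$ is smooth on $[0,\infty)^N$ with bounded derivatives, then \eqref{eq_dirichlet} also equals $\E[L\psi]$.
\end{lem}
\begin{proof}
Apply the divergence theorem on the part $x_1>\epsilon$ of the chamber to the vector fields with components $p\,\psi\,v(x_i)$, $\psi\,x_i\partial_ip$ and $p\,x_i\partial_i\psi$, each multiplied by the density of $\omega$. This density vanishes on the walls $x_i=x_{i+1}$, and its gradient is integrable near them because $\theta>0$. The boundary term at $x_1=\epsilon$ is at most a constant times $\epsilon^{b}$. Let $\epsilon\to0$.
\end{proof}

\subsection{The heat equation and a one-sided bound}
Fix $a$, and write $\PP_\tau$, $\E_\tau$ for the law $p_\tau\,\omega$ given by Eqn.~\eqref{eq_density} with $t=\tau$.

The Jack polynomials have nonnegative coefficients \cite[VI.10]{Ma}. Hence $0\le C_\lambda(a)/C_\lambda(1^N)\le(\max_i a_i)^{|\lambda|}$, and $F(a,\cdot)$ is a power series with nonnegative coefficients. The product in the denominator of Eqn.~\eqref{eq_F} is at least $\prod_i(b)_{\lambda_i}$, which grows faster than any exponential in $|\lambda|$. So $F(a,\cdot)$ is entire, and together with its derivatives it grows more slowly than $e^{\epsilon|x|}$ for every $\epsilon>0$. Therefore Lemma \ref{lem:ibp} applies to $p_\tau$, and we have the bound
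\begin{equation}\label{eq_onesided}
\xi_i=-\partial_i\log p_\tau=\frac1\tau-\partial_i\log F\Big(\frac a\tau,\frac x\tau\Big)\le\frac1\tau .
\end{equation}

We use two standard facts:
\begin{equation}\label{eq_facts}
L\,F(a,\cdot)=|a|\,F(a,\cdot),\qquad\quad \E_\tau[g]=(e^{\tau L}g)(a)\quad\text{for every symmetric polynomial } g .
\end{equation}
For $b\ge\frac12$ these are the eigenfunction property of the Bessel function and the formula for the Dunkl heat kernel, see \cite{BF}, \cite{Ro1}. Both identities are analytic in $b$ on $\Re b>0$, so they hold for all $b>0$. The first identity, with the homogeneity of the $C_\lambda$, gives $\partial_\tau p_\tau=Lp_\tau$. The second shows that $\PP_\tau$ is a probability measure which converges to the point mass at the reordering of $a$ as $\tau\to0$. By Lemma \ref{lem:ibp}, for $\psi$ as in that lemma,
\begin{equation}\label{eq_time}
\frac d{d\tau}\E_\tau[\psi]=\E_\tau\Big[\sum_ix_i\,\partial_i\psi\;\xi_i\Big],
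\end{equation}
and this equals $\E_\tau[L\psi]$ when $\psi$ is smooth on $[0,\infty)^N$ with bounded derivatives.

\section{A characterization of the hard edge}\label{sec:char}

\subsection{The generating function}
For $s=(s_1,\dots,s_r)\in[0,\infty)^r$ let
\[
f_s(x)=\prod_{j=1}^r\prod_{i=1}^N\Big(\frac{x_i}{x_i+s_j}\Big)^\theta\in(0,1].
\]
We have $x_i\partial_if_s=\theta f_s\sum_j\frac{s_j}{x_i+s_j}\ge0$. Since $f_s\le\exp\big(-\theta\sum_jQ_1(s_j)\big)$, we also have
\begin{equation}\label{eq_fbound}
\sum_i x_i\partial_if_s=\theta f_s\sum_{j=1}^rQ_1(s_j)\le1 .
\end{equation}
For distinct positive $s_1,\dots,s_r$ define
\[
\cD_j=s_j\partial_{s_j}^2+(1-b)\partial_{s_j}+\theta\sum_{l\ne j}\frac{s_l}{s_j-s_l}\big(\partial_{s_j}-\partial_{s_l}\big).
\]
The sum of these operators is
\begin{equation}\label{eq_Dsum}
\cD=\sum_j\Big(s_j\partial_{s_j}^2+(1-b)\partial_{s_j}\Big)+\theta\sum_{j<l}(s_j+s_l)\frac{\partial_{s_j}-\partial_{s_l}}{s_j-s_l},
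\end{equation}
which is the operator $L$ in $r$ variables, with $b$ replaced by $1-b-\theta(r-1)$.

\begin{lem}\label{lem:duality}
For each $j$,
\[
\theta^{-1}\cD_jf_s=\sum_iv_{s_j}(x_i)\,\partial_if_s+f_s\dv v_{s_j}.
\]
\end{lem}
\begin{proof}
Put $m_j=\sum_i(x_i+s_j)^{-1}$ and $\tilde m_j=\sum_i(x_i+s_j)^{-2}$. By partial fractions,
\[
\frac1{f_s}\sum_iv_{s_j}(x_i)\partial_if_s=\theta\sum_l\sum_i\frac{s_l}{(x_i+s_j)(x_i+s_l)}=\theta s_j\tilde m_j+\theta\sum_{l\ne j}s_l\frac{m_l-m_j}{s_j-s_l}.
\]
Adding Eqn.~\eqref{eq_div}, we see that the right-hand side of the lemma is $f_s$ times
\[
\theta s_jm_j^2+s_j\tilde m_j+(b-1)m_j+\theta\sum_{l\ne j}s_l\frac{m_l-m_j}{s_j-s_l}.
\]
The left-hand side is the same, because $\partial_{s_j}f_s=-\theta m_jf_s$ and $\partial^2_{s_j}f_s=(\theta^2m_j^2+\theta\tilde m_j)f_s$.
\end{proof}

\subsection{Uniqueness and stability}
\begin{lem}\label{lem:unique}
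There is at most one family of continuous symmetric functions $u_r:[0,\infty)^r\to[0,1]$, $r\ge0$, smooth on $(0,\infty)^r$, such that
\[
u_0=1,\qquad u_r(s_1,\dots,s_{r-1},0)=u_{r-1}(s_1,\dots,s_{r-1}),\qquad \cD u_r=r\theta\,u_r .
\]
\end{lem}
\begin{proof}
If $g$ is smooth and symmetric, then $(\partial_{s_j}-\partial_{s_l})g/(s_j-s_l)$ extends smoothly to $s_j=s_l$, where it equals $\frac12(\partial_{s_j}-\partial_{s_l})^2g$. So $\cD g$ is defined and continuous on all of $(0,\infty)^r$. By Eqn.~\eqref{eq_Dsum}, $\cD g\le0$ at every local maximum of $g$ in $(0,\infty)^r$.

We use induction on $r$. The difference $w$ of two candidates for $u_r$ is bounded and vanishes on the boundary of the orthant. Let $h=\theta^{-1}+s_1+\dots+s_r$, so that $\cD h=r(1-b)<r\theta h$. For $\epsilon>0$ the function $g=w-\epsilon h$ satisfies $\cD g>r\theta g$. It is negative on the boundary and tends to $-\infty$ at infinity. If it were positive somewhere, it would have a positive interior maximum, and there $0\ge\cD g>r\theta g>0$. Hence $w\le\epsilon h$ for all $\epsilon>0$. The same applies to $-w$, so $w=0$.
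\end{proof}

In the rest of this section we consider a sequence of random configurations $0<x_1<\dots<x_N$, and omit the index of the sequence.

\begin{prop}\label{prop:stable}
Let $\chi=\chi(x)\in[0,1]$ satisfy $\E[\chi]\to1$, and put $U_r(s)=\E[\chi f_s]$. Assume that
\begin{enumerate}
\item[(a)] $\cD_jU_r(s)-\theta U_r(s)\to0$ for all $r$, all $j$, and all $s\in(0,\infty)^r$ with distinct coordinates;
\item[(b)] $\cD_1U_1(s)$ is bounded from above, uniformly in $s\in(0,1]$ and along the sequence.
\end{enumerate}
Then the family $(u_r)$ of Lemma \ref{lem:unique} exists, and $\E[f_s]\to u_r(s)$ locally uniformly on $(0,\infty)^r$.
\end{prop}
\begin{proof}
The functions $U_r$ are holomorphic and bounded by $1$ on $\{\Re s_j>0\ \text{for all}\ j\}$. By Montel's theorem, every subsequence has a further subsequence along which each $U_r$ converges locally uniformly, with all derivatives, to a symmetric function $u_r$. By (a), $\cD u_r=r\theta u_r$.

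We check the boundary conditions. The function $U_1$ is convex and decreasing on $[0,\infty)$ with values in $[0,1]$, so $-U_1'(1)\le1$. By (b), there is a constant $C_0>0$ such that
\[
\big(s^{1-b}U_1'(s)\big)'=s^{-b}\,\cD_1U_1(s)\le C_0\,s^{-b},\qquad 0<s\le1 .
\]
Integrating from $s$ to $1$ gives
\[
0\le-U_1'(s)\le s^{b-1}\Big(1+C_0\int_s^1y^{-b}\,dy\Big).
\]
The right-hand side is integrable at $0$ because $b>0$. Hence $U_1(0)-U_1(s)\le\rho(s)$, for a function $\rho$ which does not depend on the index and satisfies $\rho(0+)=0$. Since $f_s=\prod_jf_{s_j}$ and all factors lie in $[0,1]$,
\[
0\le U_{r-1}(s_1,\dots,s_{r-1})-U_r(s_1,\dots,s_r)\le\E\big[\chi(1-f_{s_r})\big]\le\rho(s_r).
\]
This passes to the limit. By induction on $r$, starting from $u_0=\lim\E[\chi]=1$, each $u_r$ extends continuously to $[0,\infty)^r$ with the boundary values required in Lemma \ref{lem:unique}. So the limit does not depend on the subsequence. Finally, $0\le\E[f_s]-U_r(s)\le1-\E[\chi]\to0$.
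\end{proof}

\subsection{Wishart ensembles}
\begin{lem}\label{lem:wishart}
In the setting of Theorem \ref{thm:wishart}, $\E\big[f_s(\theta|\pi|x)\big]\to u_r(s)$ for all $s\in(0,\infty)^r$.
\end{lem}
\begin{proof}
Replace $x$ by $\theta|\pi|x$ and $\pi$ by $\pi/|\pi|$. The density of $x$ is now proportional to $B(\pi,(-x,0^m))$, with $|\pi|=1$ and $\epsilon:=\max_j\pi_j\to0$. By R\"osler's theorem \cite{Ro2}, $B(\pi,\cdot)$ is the Laplace transform of a probability measure on the convex hull of the permutations of $\pi$. So Lemma \ref{lem:ibp} applies, and $\xi_1,\dots,\xi_N$ are the first $N$ coordinates of a point of this convex hull. In particular,
\[
0\le\xi_i\le\epsilon,\qquad 1-m\epsilon\le\sum_{i=1}^N\xi_i\le1 .
\]
Take $\chi=1$. By Lemma \ref{lem:duality} and Eqn.~\eqref{eq_loop},
\[
\cD_jU_r(s)=\theta\,\E\Big[f_s\sum_i\xi_i\Big(1-\frac{s_j}{x_i+s_j}\Big)\Big].
\]
By Eqn.~\eqref{eq_fbound}, $|\cD_jU_r-\theta U_r|\le(\theta m+1)\epsilon$ for all $s$. Now apply Proposition \ref{prop:stable}.
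\end{proof}

\subsection{From generating functions to particles}
\begin{prop}\label{prop:particles}
If $\E[f_s]\to u_r(s)$ for all $r$ and all $s\in(0,\infty)^r$, then $(x_i)_{i\ge1}$ converges to $(\theta\Lambda_i)_{i\ge1}$ in finite-dimensional distributions.
\end{prop}
\begin{proof}
We use the parameter space familiar from \cite{OV}, \cite{AN}. Let $\Omega$ be the set of pairs $(y,\delta)$ with $y_1\ge y_2\ge\dots\ge0$ and $\sum_iy_i\le\delta<\infty$, with the product topology. The sets $\{\delta\le M\}$ are compact, so $\Omega$ is locally compact. Send a configuration $x$ to the point with $y_i=1/x_i$ for $i\le N$, $y_i=0$ for $i>N$, and $\delta=\sum_iy_i$. Then $f_s$ is the restriction of the function
\[
f_s(y,\delta)=\prod_{j=1}^r\Big(e^{s_j\delta}\prod_{i\ge1}(1+s_jy_i)e^{-s_jy_i}\Big)^{-\theta}.
\]
It is continuous on $\Omega$ because $y_i\le\delta/i$, and it satisfies $0<f_s\le(1+s_1\delta)^{-\theta}$. The family of all $f_s$ is closed under products. It separates points, since the entire function in parentheses determines $(y,\delta)$. By the Stone--Weierstrass theorem its linear span is dense in $C_0(\Omega)$.

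Therefore the laws on $\Omega$ converge vaguely to a measure which depends only on $(u_r)$. Its mass is at least $u_1(0+)=1$, so the convergence is weak. To identify the law of $y$ under the limit, we may use any sequence that satisfies the hypothesis. By Lemma \ref{lem:wishart} with $m=0$ and $\pi=(1,\dots,1)$, one such sequence is $\theta Nx$, with $x$ as in Theorem \ref{thm:RR}. Hence $(y_i)$ is distributed as $\big((\theta\Lambda_i)^{-1}\big)$. These variables lie in $(0,\infty)$, so we may take reciprocals.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:wishart}.} Combine Lemma \ref{lem:wishart} and Proposition \ref{prop:particles}.\qed

\section{A mesoscopic law of large numbers}\label{sec:meso}
We return to the laws $\PP_\tau$. For $z_0>0$ put
\begin{equation}\label{eq_char}
R_0=Q_1(a;z_0),\qquad T=\frac{z_0}{\theta R_0},\qquad z(\tau)=z_0\Big(1-\frac\tau T\Big)^2,\qquad R(\tau)=R_0\Big(1-\frac\tau T\Big),
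\end{equation}
where $0\le\tau<T$. These functions satisfy
\begin{equation}\label{eq_ode}
z'=-2\theta R,\qquad R'=-\frac{\theta R^2}{z}.
\end{equation}

\begin{prop}\label{prop:meso}
For all $N$, $a$, $z_0$, all $\tau_1\in(0,T)$ with $R(\tau_1)\ge1$, and all $\delta\in(0,\frac12]$,
\[
\PP_{\tau_1}\Big[\,\big|Q_1(x;z(\tau_1))-R(\tau_1)\big|>\delta R(\tau_1)\Big]\le C\,\frac{Q_2(a;z_0)}{\delta^2R(\tau_1)^2}.
\]
\end{prop}
\begin{proof}
The operator $D=z\partial_z$ commutes with $L$. It satisfies
\[
D\sum_i\log(x_i+z)=Q_1,\qquad DQ_l=l(Q_l-Q_{l+1}).
\]
In particular $Q_2=(1-D)Q_1$. So $zLQ_1=(D-1)(z\dv v_z)$ and $zLQ_2=(2-D)(zLQ_1)$. By Eqn.~\eqref{eq_div},
\begin{align*}
zLQ_1&=\theta\big(Q_1^2-2Q_1Q_2\big)+(2-b-\theta)Q_2-2(1-\theta)Q_3,\\
zLQ_2&=\theta\big(4Q_1(Q_2-Q_3)-2Q_2^2\big)+O(Q_2).
\end{align*}
We also have $z\sum_ix_i(\partial_iQ_1)^2=Q_3-Q_4\le Q_2$.

Now set $z=z(\tau)$, and view the $Q_l$ as functions of $(\tau,x)$. Put $Z=Q_1-R(\tau)$ and $\mathcal L=z(\tau)(\partial_\tau+L)$. By Eqn.~\eqref{eq_ode}, $z\,\partial_\tau Q_l=-2\theta R\,l(Q_l-Q_{l+1})$. Hence
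\[
\mathcal LZ=\theta Z^2-2\theta ZQ_2+O(Q_2),\qquad \mathcal LQ_2=4\theta Z(Q_2-Q_3)-2\theta Q_2^2+O(Q_2).
\]
Dropping negative terms, we get
\[
\mathcal L\big(Z^2+Q_2\big)\le2\theta|Z|^3+C(1+|Z|)\,Q_2 .
\]
Let $k=R(\tau_1)\ge1$ and $V=(Z^2+Q_2)/k^2$. On the set $\{V\le1\}$ we have $|Z|\le k$, and therefore $\mathcal LV\le CkV$ there.

Fix a smooth, concave, nondecreasing function $\varphi:[0,\infty)\to[0,1]$ such that
\begin{equation}\label{eq_phi}
\varphi(y)=y\ \text{ for } y\le\tfrac12,\qquad \varphi'(y)=0\ \text{ for } y\ge1 .
\end{equation}
By concavity, $\mathcal L\varphi(V)\le\varphi'(V)\mathcal LV\le Ck\,V\varphi'(V)\le Ck\,\varphi(V)$ everywhere. By Eqn.~\eqref{eq_time},
\[
\frac d{d\tau}\E_\tau[\varphi(V)]\le\frac{Ck}{z(\tau)}\,\E_\tau[\varphi(V)].
\]
By Eqn.~\eqref{eq_ode} we have $(1/R)'=\theta/z$, so $\int_0^{\tau_1}d\tau/z(\tau)\le1/(\theta k)$. As $\tau\to0$, the expectation tends to $\varphi(Q_2(a;z_0)/k^2)$. Gronwall's inequality gives $\E_{\tau_1}[\varphi(V)]\le C\,Q_2(a;z_0)/k^2$. Finally, $\varphi(V)\ge\delta^2$ on the event $|Z|>\delta k$.
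\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We first choose the scales. Then we find two times, one on each side of $t$, at which the forces are small, and prove convergence at those times. In the last step we pass to the time $t$.

\subsection{Choice of scales}
Multiplying $x$, $a$ and $t=\sigma^2/\theta$ by a common constant multiplies $\eta^2$ by the same constant, and changes neither $n$ nor $\eta^2x_i/\sigma^4$. So we may assume that $\eta^2/\sigma^4=1/\theta$. Then Eqn.~\eqref{eq_eta} becomes
\begin{equation}\label{eq_normal}
\eta^2=\theta t^2,\qquad Q_1(a;\eta^2)=t,\qquad Q_2(a;\eta^2)=n\le t,
\end{equation}
and we must show that $(x_i)\to(\theta\Lambda_i)$ under $\PP_t$. Put
\[
k=n^{3/4},\qquad z=\theta k^2,\qquad W=n^{7/8}.
\]
Thus $\sqrt n\ll k\ll k\log z\ll W\ll n\le t$. We always take $n$ large.

\begin{lem}\label{lem:lln}
For any choice of times $\tau\in[t-W,t+W]$, we have $Q_1(z)/k\to1$ in probability under $\PP_\tau$.
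\end{lem}
\begin{proof}
In Eqn.~\eqref{eq_char} take $z_0=(1+\epsilon)\eta^2$ with $|\epsilon|\le2W/n$. By Eqn.~\eqref{eq_normal},
\[
\frac1t-\frac1T=\theta\sum_i\Big(\frac1{a_i+\eta^2}-\frac1{a_i+z_0}\Big)=\frac{c_\epsilon\,\epsilon\, n}{t^2},
\]
where $c_\epsilon$ lies between $1$ and $(1+\epsilon)^{-1}$. In particular $t/T\to1$. Moreover,
\[
\sqrt{\frac{z_0}\theta}\,\Big(1-\frac\tau T\Big)=\sqrt{1+\epsilon}\,\Big(t-\tau+c_\epsilon\,\epsilon\,n\,\frac\tau t\Big).
\]
This expression is continuous in $\epsilon$. It is negative at $\epsilon=-2W/n$, and at least $(1-o(1))W>k$ at $\epsilon=2W/n$. Choose $\epsilon$ for which it equals $k$. Then $\tau<T$, $z(\tau)=z$, and
\[
\frac{R(\tau)^2}{k^2}=\frac{\theta R_0^2}{z_0}=\frac{z_0}{\theta T^2}=(1+\epsilon)\frac{t^2}{T^2}\longrightarrow1 .
\]
Since $Q_2(a;z_0)\le(1+|\epsilon|)^2n$ and $n/k^2\to0$, the lemma follows from Proposition \ref{prop:meso}.
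\end{proof}

\subsection{Times at which the forces are small}
For $0<s<z$ let
\[
w_s(y)=v_s(y)-v_z(y)=\frac{(z-s)\,y}{(y+s)(y+z)}.
\]
Since $z\ge2$, we have
\begin{equation}\label{eq_w}
0\le w_s(y)\le\frac{z-s}{y+z}\le1,\qquad w_s\le2\max(1,s^{-1})\,w_1 .
\end{equation}

\begin{lem}\label{lem:goodtimes}
There are times $t_-\in[t-W,t]$ and $t_+\in[t,t+W]$ such that, for $\tau=t_\pm$,
\[
\E_{\tau}\Big[\mathbf 1[Q_1(z)\le3k]\sum_iw_1(x_i)\,|\xi_i|\Big]\longrightarrow0 .
\]
\end{lem}
\begin{proof}
Let $G=\sum_i\log\frac{x_i+z}{x_i+1}$, so that $x_i\partial_iG=-w_1(x_i)$. The $i$-th term of $G$ is $-\log(1-y_i)$ with $y_i=\frac{z-1}{x_i+z}\le1-\frac1z$. By convexity it lies between $y_i$ and $\frac{z}{x_i+z}\log z$. Hence
\[
\sum_iw_1(x_i)\le G\le Q_1(z)\log z .
\]
Put $M=6k\log z$ and $\psi=M\varphi(G/M)\in[0,M]$, with $\varphi$ as in Eqn.~\eqref{eq_phi}. The factor $\varphi'(G/M)$ lies in $[0,1]$. It equals $1$ if $Q_1(z)\le3k$, and it vanishes if $G\ge M$.

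The one-sided bound \eqref{eq_onesided} gives $|\xi_i|\le\frac2\tau-\xi_i$. Therefore, by Eqn.~\eqref{eq_time}, the expectation in the lemma is at most
\[
\E_\tau\Big[\varphi'(G/M)\sum_iw_1(x_i)\Big(\frac2\tau-\xi_i\Big)\Big]\le\frac{2M}\tau+\frac d{d\tau}\E_\tau[\psi].
\]
The average of the right-hand side over either of the two intervals is at most $\frac{2M}{t-W}+\frac MW$, which tends to $0$.
\end{proof}

\subsection{Convergence at these times}
\begin{lem}\label{lem:conv}
For $\tau=t_\pm$ we have $\E_\tau[f_s]\to u_r(s)$, locally uniformly on $(0,\infty)^r$.
\end{lem}
\begin{proof}
Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $\chi=\chi_0(Q_1(z)/k)$ and $U_r(s)=\E_\tau[\chi f_s]$. By Lemma \ref{lem:lln}, $\E_\tau[\chi]\to1$. We check (a) and (b) of Proposition \ref{prop:stable}, and may assume $s_j<z$.

Apply Eqn.~\eqref{eq_loop} with $\psi=\chi f_s$ and $v=w_{s_j}=v_{s_j}-v_z$. By Lemma \ref{lem:duality},
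\[
\theta^{-1}\cD_jU_r(s)-U_r(s)=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\E_\tau\big[\chi f_s\,(\dv v_z-1)\big], &
I_2&=\E_\tau\Big[\chi\sum_iv_z(x_i)\,\partial_if_s\Big],\\
I_3&=-\E_\tau\Big[f_s\sum_iw_{s_j}(x_i)\,\partial_i\chi\Big], &
I_4&=\E_\tau\Big[\chi f_s\sum_iw_{s_j}(x_i)\,\xi_i\Big].
\end{align*}

By Eqn.~\eqref{eq_div} and $z=\theta k^2$, on the support of $\chi$ we have $\dv v_z=Q_1(z)^2/k^2+O(1/k)$. This is bounded there, so Lemma \ref{lem:lln} gives $|I_1|\le\E_\tau\big[\chi\,|\dv v_z-1|\big]\to0$.

Since $v_z(y)\le y/z$, Eqn.~\eqref{eq_fbound} gives $0\le I_2\le1/z$. Since $\sum_i|\partial_iQ_1(z)|=Q_2(z)/z\le Q_1(z)/z$, we have $|I_3|\le3\|\chi_0'\|_\infty/z$. These three bounds are uniform in $s$.

For fixed $s$, we have $I_4\to0$ by Eqn.~\eqref{eq_w} and Lemma \ref{lem:goodtimes}. This proves (a). By Eqns.~\eqref{eq_onesided} and \eqref{eq_w}, we also have
\[
I_4\le\frac1\tau\,\E_\tau[\chi\,Q_1(z)]\le\frac{3k}{\tau}\longrightarrow0,
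\]
uniformly in $s$. This proves (b).
\end{proof}

\subsection{Passing to the prescribed time}
\begin{lem}\label{lem:monotone}
For every $s\in(0,\infty)^r$, the function $\tau\mapsto\E_\tau[f_{\tau s}]$ is nonincreasing.
\end{lem}
\begin{proof}
We have $f_{\tau s}(x)=f_s(x/\tau)$, so $\partial_\tau f_{\tau s}=-\frac1\tau\sum_ix_i\partial_if_{\tau s}$. By Eqn.~\eqref{eq_time},
\[
\frac d{d\tau}\E_\tau[f_{\tau s}]=\E_\tau\Big[\sum_ix_i\,\partial_if_{\tau s}\,\Big(\xi_i-\frac1\tau\Big)\Big].
\]
This is nonpositive, because $\partial_if_{\tau s}\ge0$ and $\xi_i\le1/\tau$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} By Lemma \ref{lem:monotone}, for every $s\in(0,\infty)^r$,
\[
\E_{t_+}\big[f_{(t_+/t)s}\big]\le\E_t[f_s]\le\E_{t_-}\big[f_{(t_-/t)s}\big].
\]
Since $W\ll t$, we have $t_\pm/t\to1$. By Lemma \ref{lem:conv}, both outer terms converge to $u_r(s)$, and hence so does $\E_t[f_s]$. By Proposition \ref{prop:particles}, $(x_i)\to(\theta\Lambda_i)$ under $\PP_t$. As $\eta^2/\sigma^4=1/\theta$, this is the claim.\qed

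\section{Further studies}
\subsection{Bounded $n$}
We have proved that $n\to\infty$ is sufficient, and Example \ref{ex:ginibre} shows that this condition cannot be relaxed in general. We have not proved that it is necessary for every sequence of parameters. When $n$ stays bounded, we expect limits which interpolate between the initial configuration and $\mathrm{Bessel}(\beta,\nu)$, as well as a $\beta$-version of the critical process of \cite{KMW2}.

\medskip
\noindent\textbf{Question:} What are all the possible limits when $n$ stays bounded?

\subsection{Additions without a Gaussian summand}
The Gaussian summand enters through the heat equation and the bound \eqref{eq_onesided}. Neither is available for the sum of two randomly rotated deterministic matrices, which is treated under regularity assumptions in \cite{CL2}.

\medskip
\noindent\textbf{Question:} Is there a single scalar, analogous to $n$, whose divergence implies the $\mathrm{Bessel}(\beta,\nu)$ limit for such sums?

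\end{document}
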